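\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathrm E}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\vecX}{\mathbf{X}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Avg}{\mathrm{Avg}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\op}{\mathrm{op}}

\title{Simple Hash Functions Need Very Little Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitzenmacher and Vadhan explained the practical success of simple hash functions by assuming that each of the $T$ data items has some entropy given the earlier ones. With the analysis of Chung and Vadhan, linear probing and Bloom filters need $3\log T$ bits per item, and balanced allocations with $d$ choices need $(d+1)\log T$ bits. We determine the true requirements. The threshold is $\log T$ for Bloom filters, $\log T+\log\log T$ for linear probing with pairwise independent hashing, $2\log T$ for linear probing with 2-universal hashing, and $d\log T$ for balanced allocations with 2-universal hashing.

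For Bloom filters and linear probing, the first $\log T$ bits serve only to keep the items apart. If an adversary picks the keys and a few low-order bits of each are randomized, then pairwise independent hashing attains the ideal performance up to $o(1)$. Bloom filters need $\omega(1)$ random bits per key and linear probing needs $\log\log T+\omega(1)$, and both bounds are optimal. For independent keys, $\omega(1)$ bits also give every local statistic of multiple-choice hashing its ideal value, and $\eps\log T$ bits make cuckoo hashing work with $O(1/\eps)$-wise independence.
\end{abstract}

\section{Introduction}

Data structures are usually analyzed with a truly random hash function and then run with a very simple one. The predictions tend to be accurate, although there are inputs on which they fail. Mitzenmacher and Vadhan~\cite{MV08} proposed that the missing randomness comes from the data. They modelled the items $X_1,\dots,X_T$ as a \emph{block source}~\cite{CG88}, meaning that each item has $k$ bits of entropy given its predecessors, and proved that 2-universal hashing behaves ideally once $k$ is large enough.

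The explanation is convincing only if $k$ is small enough for real data to supply it. We show that very little randomness is needed.

\begin{quote}
\textbf{Main Theorem (informal):} \textit{With any pairwise independent hash family, Bloom filters and linear probing perform as they do under truly random hashing, provided that each key contains $\omega(1)$, respectively $\log\log T+\omega(1)$, random bits beyond those that distinguish it from the other keys. Neither amount can be reduced.}
\end{quote}

\subsection{Hashing-Based Algorithms}

\paragraph{One Choice per Table.} In \emph{linear probing}, an item $x$ is stored in the first empty cell among $H(x),H(x)+1,\dots$. At load $\alpha$, truly random hashing uses about $\frac12(1+\frac1{1-\alpha})$ probes per stored item, and about $\frac12(1+\frac1{(1-\alpha)^2})$ probes for a new item~\cite{Knu98}. On worst-case keys, pairwise independent hashing can need $\Omega(\log T)$ probes per item~\cite{PPR09}, and this happens for the popular multiply-shift scheme~\cite{Die96,PT16}. A \emph{Bloom filter} sets one bit per item in each of $d$ tables, and accepts a query when all $d$ of its bits are set.

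\paragraph{Multiple Choices.} In \emph{balanced allocations}, each of $T$ items goes to the least loaded of $d$ bins chosen from $T$. The ideal maximum load is $\log\log T/\log d+O(1)$~\cite{ABKU99}. In \emph{cuckoo hashing}~\cite{PR04}, each item must occupy one of its chosen cells alone. For worst-case keys, $O(\log T)$-wise independence suffices and 5-wise independence does not~\cite{CK09}. Linear and multiplicative hash functions tend to fail even on random key sets that are dense in the universe~\cite{DS09}.

\subsection{What Do the Algorithms Really Require?}

The analyses in~\cite{MV08,CV08}, merged in~\cite{CMV13}, show that the whole sequence $(H,H(X_1),\dots,H(X_T))$ is close to uniform, or close to having small collision probability. Chung and Vadhan~\cite{CV08} proved that $k=\log M+\log T\pm O(1)$ is necessary and sufficient for this, where $M$ is the size of the range. For tables of linear size, that route therefore cannot go below $2\log T$. Their lower bound does not say whether the algorithms themselves need so much entropy.

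Recently, Saks, Srinivasan and Valieva~\cite{SSV26} obtained tail bounds for bin loads when random linear maps are applied to block sources. Another line of work handles worst-case keys with special families that use large random tables, such as tabulation~\cite{PT12}. Our concern, as in~\cite{CMV13}, is with guarantees that hold for every family of small independence.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Hash family & Previous~\cite{CV08} & Sufficient & Insufficient\\ \hline\hline
\multicolumn{4}{|c|}{Linear probing}\\ \hline
2-universal & $3\log T$ & $2\log T+\omega(1)$ & $2\log T-\omega(1)$\\
pairwise independent & $3\log T$ & $\log T+\log\log T+\omega(1)$ & $\log T+\log\log T-\omega(1)$\\
4-wise independent & $2\log T$ & $\log T+\omega(1)$ & ---\\ \hline\hline
\multicolumn{4}{|c|}{Bloom filters}\\ \hline
2-universal & $3\log T$ & $\log T+\omega(1)$ & $\log T+O(1)$\\ \hline\hline
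\multicolumn{4}{|c|}{Balanced allocations with $d$ choices}\\ \hline
2-universal & $(d+1)\log T$ & $(d+\eps)\log T$ & $(d-\eps)\log T$\\
pairwise indep., $d=2$ & $3\log T$ & $(2+\eps)\log T$ & $(2-\eps)\log T$\\
$2s$-wise indep., $d=2$ & $3\log T$ & $(1+1/s+\eps)\log T$ & ---\\ \hline
\end{tabular}
\caption{R\'enyi entropy per item of a block source, for tables of size $\Theta(T)$. The goal is the ideal expected cost or false positive rate up to $o(1)$, or the ideal maximum load up to $O(1)$. The 4-wise row assumes distinct items, and the last row assumes min-entropy.}
\label{tbl}
\end{table}

\paragraph{Our Results.} Table~\ref{tbl} gives the thresholds for the three applications studied in~\cite{CV08}. For $T=2^{16}$, the leading terms for linear probing with pairwise independence drop from 48 bits to 20.

The table understates how little randomness is involved. A fixed set presented in random order already has entropy $\log T-O(1)$ at most positions, so the meaningful quantity is $k-\log T$. To make this precise, split the universe into classes of size $D$, for example by ignoring the last $\log D$ bits. In a \emph{$D$-smoothed source}, an adversary who sees the earlier items names an unused class, and the next item is uniform in that class. Each item then has just $\log D$ bits of entropy. We prove the following.

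\begin{itemize}
\item With 2-universal hashing and $D\to\infty$, the vector of cell loads can be coupled with the ideal one so that they differ by $o(T)$ items in expectation. Bloom filters have the ideal false positive rate (Theorems~\ref{thm:loads} and~\ref{thm:bloom}).
\item With pairwise independence and $D/\log T\to\infty$, linear probing obeys Knuth's formulas (Theorem~\ref{thm:lp}).
\item Suppose the classes are fixed in advance. With 2-universal hashing and $D\to\infty$, all local statistics of multiple-choice hashing are ideal (Theorem~\ref{thm:local}). With $D=T^\eps$ and $O(1/\eps)$-wise independence, cuckoo hashing fails with probability $O(1/T)$ (Theorem~\ref{thm:cuckoo}).
\end{itemize}

Section~\ref{sec:neg} shows that the conditions $D\to\infty$ and $D\gg\log T$ are optimal. We have no matching lower bounds for the two rows marked with a dash, or for cuckoo hashing. For balanced allocations, our lower bounds concern a single hash function with range $[T]^d$. We do not determine the threshold when its $d$ coordinates are chosen independently.

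\paragraph{Techniques.} Let $p_i$ be the distribution of $X_i$ given the past. Earlier analyses apply the Leftover Hash Lemma to each $p_i$ and accumulate the errors. We apply it once, to $\mu=\sum_ip_i$. This vector is random, but it is independent of $H$, so $H$ spreads it almost evenly over the table. To pass from $\mu$ to the actual items, we generate them from Poisson processes attached to the cells. This is the soft local time coupling of Popov and Teixeira~\cite{PoT15}. The point is that its random weights are also independent of $H$.

For linear probing we add the dyadic analysis of long runs from~\cite{PPR09,PT16}, applied to $\mu$ in place of the key set. This gains a factor of $D$ at every scale. For balanced allocations, the layered induction of~\cite{ABKU99} needs only an expander mixing property of each hashed item. (Allocation along the edges of a fixed graph was studied in~\cite{KP06}.) For independent items we prove local convergence to a Poisson tree, an approach used for double hashing in~\cite{Lec13}. The lower bounds borrow rational approximation and the mixing of symmetric strategies from~\cite{PPR09,PT16}.

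\section{Preliminaries}

\paragraph{Notation.} Logarithms are base 2 unless written $\ln$. Items lie in $[N]$, a table has $M$ cells, and $\alpha=T/M$. We write $\|\cdot\|$ for the Euclidean norm and $U$ for the uniform probability vector. For a vector $\nu$ on $[N]$ and a function $h$, define $h\nu(a)=\sum_{x:h(x)=a}\nu(x)$. A vector is evaluated on a set by summing its entries there. Asymptotics are as $T\to\infty$. Implied constants may depend on the fixed parameters of a statement, such as $\gamma$, $\eps$ and $d$, but not on $N$, the source or the hash family.

\paragraph{Hash Families.} The random function $H$ is always independent of the data. It is \emph{2-universal} if any two distinct keys collide with probability at most one over the size of the range. It is \emph{$s$-wise independent} if its values on any $s$ distinct keys are independent and uniform. In \emph{ideal} hashing, all items and queries receive independent uniform values. We mark ideal quantities with a star.

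\paragraph{Block Sources and Diffuse Sources.} For $\vecX=(X_1,\dots,X_T)$, put
\[
p_i(x)=\Pr[X_i=x\mid X_{<i}],\qquad \mu=\sum_{i=1}^Tp_i .
\]
We call $\vecX$ a \emph{block $K$-source} if $\|p_i\|^2\le1/K$ always holds, so that its R\'enyi entropy per item is at least $\log K$. It has \emph{min-entropy} $\log K$ per item if $\|p_i\|_\infty\le1/K$ always holds.

\begin{definition}
Let $D\ge1$. The source $\vecX$ is \emph{$D$-diffuse} if $\|\mu\|^2\le T/D$ always holds. A \emph{query} for such a source is a random key $Y$ whose conditional distribution $p$ given $\vecX$ always satisfies $\|p\|^2\le1/(DT)$. We write $\delta=\min(D,T)^{-1/2}$.
\end{definition}

By the triangle inequality, a block $K$-source with $K\ge T$ is $(K/T)$-diffuse, and its next item is a query. A $D$-smoothed source is $D$-diffuse, since $\mu$ equals $1/D$ on $DT$ keys. A uniform key from $T$ unused classes is a query for it, so statements about queries describe the average over a batch of $T$ smoothed keys.

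\paragraph{Basic Estimates.} The first is the Leftover Hash Lemma~\cite{ILL89} for unnormalized weights.

\begin{lemma}\label{lem:lhl}
Let $H:[N]\to[M]$, let $\nu\ge0$ be fixed, and put $\bar\nu=\|\nu\|_1/M$.
\begin{enumerate}
\item[(a)] If $H$ is 2-universal, then $\E\|H\nu-\bar\nu\one\|^2=\E\|H\nu\|^2-\|\nu\|_1^2/M\le\|\nu\|^2$.
\item[(b)] If $H$ is pairwise independent and $\mathcal J$ is a partition of $[M]$, then
$\E\sum_{J\in\mathcal J}(H\nu(J)-\bar\nu|J|)^2\le\|\nu\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), expand $\E\|H\nu\|^2=\sum_{x,y}\nu(x)\nu(y)\Pr[H(x)=H(y)]$. For (b), the variable $H\nu(J)$ has mean $\bar\nu|J|$ and variance at most $\|\nu\|^2|J|/M$.
\end{proof}

By conditioning, the lemma applies to any random $\nu$ that is independent of $H$.

\begin{lemma}\label{lem:mart}
Let $Z_1,\dots,Z_T\in\{0,1\}$ be adapted to a filtration $(\mathcal F_i)$, and let $z_i=\E[Z_i\mid\mathcal F_{i-1}]$. For all $a,b,\theta\ge0$,
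\[
\Pr\Big[\sum_i Z_i\ge a\text{ and }\sum_i z_i\le b\Big]\le\exp\big((e^\theta-1)b-\theta a\big).
\]
In particular, this probability is at most $e^{-t}$ if $a=2b+t$, and at most $eb$ if $a=1$.
\end{lemma}
\begin{proof}
Apply Markov's inequality to the supermartingale $\exp\sum_{i\le j}(\theta Z_i-(e^\theta-1)z_i)$. For the special cases take $\theta=1$ and, when $b<1$, $e^\theta=1/b$.
\end{proof}

\section{Positive Results: How Little Entropy is Enough?}

\subsection{The Load Vector}

Let $L(a)=|\{i:H(X_i)=a\}|$. Many data structures depend on the hash values only through $L$. The following theorem says that $L$ is nearly ideal even when the hashed sequence is far from uniform.

\begin{theorem}\label{thm:loads}
Let $H:[N]\to[M]$ be 2-universal and let $\vecX$ be $D$-diffuse. Then $(H,\vecX)$ can be coupled with an ideal load vector $L^*$ so that
\[
\E\|L-L^*\|_1\le\sqrt{2MT/D}+2\sqrt T .
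\]
The same holds with $L^*$ replaced by a vector of independent Poisson variables of mean $\alpha$.
\end{theorem}

\begin{proof}
Give each cell $a$ a Poisson process $\Pi_a$ of rate one, with the processes independent of each other and of $H$. Write $\Pi_a(t)$ for the number of its points in $[0,t]$. Each cell also has a clock $G(a)$, initially zero.

We generate the items in order. At step $i$, advance every clock $G(a)$ at speed $Hp_i(a)$ until some clock reaches a new point of its own process. Let $\xi_i$ be the elapsed time and let $a$ be that cell. Using auxiliary randomness, draw $X_i$ from $p_i$ conditioned on $H(X_i)=a$.

Given $H$ and the earlier steps, the distances from the clocks to their next points are independent exponential variables of mean one. The speeds sum to one. Hence $\xi_i$ is exponential with mean one, and the winning cell has distribution $Hp_i$ independently of $\xi_i$. Thus $X_i$ has distribution $p_i$ independently of $\xi_i$, whatever the value of $H$. It follows that $\vecX$ has the correct distribution and that $H,\vecX,\xi_1,\dots,\xi_T$ are mutually independent. At the end,
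\[
L(a)=\Pi_a(G(a)),\qquad G=H\nu,\qquad\text{where }\nu=\sum_i\xi_ip_i .
\]
The vector $\nu$ is independent of $H$. Since the $p_i$ are nonnegative,
\[
\E\|\nu\|^2=\E\|\mu\|^2+\E\sum_i\|p_i\|^2\le2\E\|\mu\|^2\le2T/D.
\]
Also, $\|\nu\|_1=\sum_i\xi_i$ has mean $T$ and variance $T$. Lemma~\ref{lem:lhl}(a) now gives $\E\|G-\alpha\one\|^2\le2T/D+T/M$.

Fix $a$, and regard $H$, the other processes and the auxiliary randomness as known from the start. The final value $G(a)$ is then an integrable stopping time for $\Pi_a$. Indeed, to decide whether $G(a)\le t$, we can run the construction until it ends or clock $a$ is about to pass $t$. Optional stopping of $\Pi_a(t)-t$ at $\max(G(a),\alpha)$ and at $\min(G(a),\alpha)$ gives $\E|L(a)-\Pi_a(\alpha)|=\E|G(a)-\alpha|$. By Cauchy--Schwarz,
\[
\E\sum_a|L(a)-\Pi_a(\alpha)|\le\sqrt{2MT/D+T}.
\]
This proves the Poisson statement. Finally, run the construction again on the same processes, with all speeds equal to $1/M$. This produces an ideal vector $L^*$, and the same argument gives $\E\sum_a|L^*(a)-\Pi_a(\alpha)|\le\sqrt T$. The triangle inequality completes the proof.
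\end{proof}

\subsection{Linear Probing}

The table is cyclic, and a repeated item is stored again; discarding repetitions would only shorten searches. Let $\Avg$ be the average number of probes over the $T$ insertions. Let $\Next$ be the number of probes from $H(Y)$ up to and including the first empty cell, in the final table.

\begin{theorem}\label{thm:lp}
Fix $\gamma>0$ and suppose that $\gamma\le\alpha\le1-\gamma$. Let $\vecX$ be $D$-diffuse and let $Y$ be a query. Then
\[
|\E\Avg-\E\Avg^*|+|\E\Next-\E\Next^*|=O(\Delta+\delta^{1/5}),
\]
where
\[
\Delta=\begin{cases}
T/D&\text{if $H$ is 2-universal,}\\
(\log T)/D&\text{if $H$ is pairwise independent,}\\
0&\text{if $H$ is 4-wise independent and the items are distinct.}
\end{cases}
\]
\end{theorem}

Setting $D=K/T$ gives the first three rows of Table~\ref{tbl}. A \emph{run} is a maximal interval of occupied cells. Theorem~\ref{thm:loads} will account for the short runs, so the work is to show that long runs contribute little. Let $\rho(a)$ be the length of the run containing $a$, with $\rho(a)=0$ if $a$ is empty.

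\begin{lemma}\label{lem:long}
In the setting of Theorem~\ref{thm:lp}, let $q$ be either $U$ or $Hp$, where $p$ is the conditional distribution of $Y$. For every integer $s\ge32/\gamma$,
\[
\E\sum_{a:\rho(a)\ge s}q(a)\rho(a)=O(\Delta+s^{-1/2}).
\]
For ideal hashing and $q=U$, this holds with $\Delta=0$.
\end{lemma}

\begin{proof}
For $\ell=s,2s,4s,\ldots\le T$, let $A_\ell=\{a:\ell\le\rho(a)<2\ell\}$. It suffices to bound $\sum_\ell\ell\,\E q(A_\ell)$.

Fix $\ell$, and partition the table into intervals, called segments, with lengths between $\gamma\ell/32$ and $\gamma\ell/8$. Call a segment $J$ \emph{crowded} if $L(J)\ge(1-\gamma/4)|J|$. Let $n_\ell$ be the number of crowded segments, and put $f_\ell=\ell\,\E n_\ell/M$. A run $I\subseteq A_\ell$ has $L(I)=|I|$, and the segments meeting it have total length at most $(1+\gamma/4)|I|$. One of them is therefore crowded. Hence $A_\ell$ is covered by $O(n_\ell)$ segments.

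Put $\Lambda=H\mu$. Apply Lemma~\ref{lem:mart}, with a small constant $\theta$, to the indicators of $H(X_i)\in J$ and the filtration generated by $(H,X_{\le i})$. For some $c=c(\gamma)>0$ it gives
\[
\Pr\big[J\text{ is crowded and }\Lambda(J)\le(1-\gamma/2)|J|\big]\le e^{-c\ell}.
\]
Every other crowded segment satisfies
\begin{equation}\label{eq:heavy}
\Lambda(J)-\alpha|J|\ge\gamma|J|/2 .
\end{equation}

\emph{2-universal hashing.} A segment satisfying~\eqref{eq:heavy} contributes $\Omega(\ell)$ to $\|\Lambda-\alpha\one\|^2$. By Lemma~\ref{lem:lhl}(a), $f_\ell=O(e^{-c\ell}+1/D)$. We also have $q(A_\ell)\le|A_\ell|/M+|A_\ell|^{1/2}\|q-U\|$ and $\E\|q-U\|^2\le1/(DT)$. By Cauchy--Schwarz,
\[
\E q(A_\ell)=O\big(f_\ell+\sqrt{f_\ell/D}\big)=O(e^{-c\ell}+1/D).
\]

\emph{Pairwise independent hashing.} By Lemma~\ref{lem:lhl}(b), the expected number of segments satisfying~\eqref{eq:heavy} is $O(T/(D\ell^2))$. So $f_\ell=O(e^{-c\ell}+1/(D\ell))$. The same lemma gives $\E\sum_J(q(J)-|J|/M)^2\le1/(DT)$. Applying Cauchy--Schwarz over the $O(n_\ell)$ segments that cover $A_\ell$, we get
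\begin{equation}\label{eq:query}
\E q(A_\ell)=O\big(f_\ell+\sqrt{f_\ell/(D\ell)}\big),
\end{equation}
which is $O(e^{-c\ell}+1/(D\ell))$.

\emph{4-wise independent hashing.} Because the items are distinct, $\E[\sum_{j\ge i}p_j(x)\mid X_{<i}]\le1$ for all $x$ and $i$. Using this three times, starting from the largest index, gives
\[
\E\mu(x)^4\le24\,\E\sum_{i_1\le i_2\le i_3\le i_4}p_{i_1}(x)p_{i_2}(x)p_{i_3}(x)p_{i_4}(x)\le24\,\E\mu(x).
\]
Consequently
\[
\E(\Lambda(J)-\alpha|J|)^4\le\frac{|J|}M\sum_x\E\mu(x)^4+3\Big(\frac{|J|}{M}\cdot\frac TD\Big)^2=O(\ell^2).
\]
Markov's inequality gives $f_\ell=O(\ell^{-2})$, and then~\eqref{eq:query} gives $\E q(A_\ell)=O(\ell^{-3/2})$.

In each case, multiplying by $\ell$ and summing over the scales proves the bound. For ideal hashing, the conditional probabilities in Lemma~\ref{lem:mart} sum to exactly $\alpha|J|$, so $f_\ell=O(e^{-c\ell})$.
\end{proof}

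\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $W(a)$ be the number of items that probe $a$ and move on. Let $R(a)$ be the number of consecutive occupied cells starting at $a$. Both depend only on $L$, are nondecreasing in $L$, and are at most $\rho(a)$. We have
\[
\Avg=1+\langle U,W\rangle/\alpha,\qquad \E\Next=1+\E\langle Hp,R\rangle .
\]
Let $(q,F)$ be $(U,W)$ or $(Hp,R)$. We must compare $\E\langle q,F\rangle$ with $\E\langle U,F^*\rangle$.

Define $F_s(a)$ by discarding the items hashed at distance at least $s$ from $a$, computing $F(a)$, and capping the result at $s$. Then $F_s\le F$, with equality at $a$ if $\rho(a)<s$. By Lemma~\ref{lem:long}, replacing $F$ and $F^*$ by $F_s$ and $F_s^*$ changes the two expectations by $O(\Delta+s^{-1/2})$.

Under the coupling of Theorem~\ref{thm:loads}, each cell where $L$ and $L^*$ differ affects at most $2s$ values of $F_s$. Also $\E\|q-U\|_1\le\sqrt{M/(DT)}$. Therefore
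\[
|\E\langle q,F_s\rangle-\E\langle U,F_s^*\rangle|\le s\,\E\|q-U\|_1+\frac{2s^2}{M}\,\E\|L-L^*\|_1=O(s^2\delta).
\]
Take $s=\lceil32\delta^{-2/5}/\gamma\rceil$.
\end{proof}

\subsection{Bloom Filters}

\begin{theorem}\label{thm:bloom}
Let $\alpha=\Theta(1)$, and let $H_1,\dots,H_d:[N]\to[M]$ be independent 2-universal functions. If $\vecX$ is $D$-diffuse and $Y$ is a query, then the Bloom filter for $\vecX$ accepts $Y$ with probability $(1-e^{-\alpha})^d\pm O(d\delta)$.
\end{theorem}

The query is one of the items with probability at most $D^{-1/2}$, by Cauchy--Schwarz, so the same formula gives the false positive rate. Note that $Y$ has too little entropy for its $d$ hash values to be jointly uniform given the functions. We use instead that the tables are independent given the data.

\begin{proof}
Let $S_c(\vecx)=\{H_c(x_1),\dots,H_c(x_T)\}$. Put $f_c(\vecx,y)=\Pr[H_c(y)\in S_c(\vecx)]$ and $g_c(\vecx)=\E|S_c(\vecx)|/M$, where the randomness is that of $H_c$. The acceptance probability is $\E\prod_cf_c(\vecX,Y)$. It suffices to prove $\E|f_c(\vecX,Y)-(1-e^{-\alpha})|=O(\delta)$ for each $c$.

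Fix $\vecx$, and let $p$ be the conditional distribution of $Y$. For $A\subseteq[N]$, let $\nu$ be the restriction of $p$ to $A$. By Lemma~\ref{lem:lhl}(a),
\[
\Big|\sum_{y\in A}p(y)\big(f_c(\vecx,y)-g_c(\vecx)\big)\Big|
=\big|\E\,(H_c\nu-\bar\nu\one)(S_c(\vecx))\big|\le\sqrt M\,\|\nu\|=O(\delta).
\]
Take $A$ to be the set where $f_c\ge g_c$, and then its complement. This gives $\E|f_c(\vecX,Y)-g_c(\vecX)|=O(\delta)$. By Jensen's inequality,
\[
\E|g_c(\vecX)-(1-e^{-\alpha})|\le\E\big||S_c(\vecX)|/M-(1-e^{-\alpha})\big|.
\]
The right side is $O(\delta)$ by Theorem~\ref{thm:loads}, because the number of nonzero entries of the Poisson vector is binomial with parameters $M$ and $1-e^{-\alpha}$.
\end{proof}

\subsection{Balanced Allocations}

Here $H:[N]\to[T]^d$ lists the choices of each item, and ties go to the earliest choice.

\begin{theorem}\label{thm:ba}
Fix $d\ge2$, $s\ge1$ and $\eps>0$. In each of the following cases, the maximum load is at most $\log\log T/\log d+O(1)$ with probability $1-T^{-\Omega(1)}$.
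\begin{enumerate}
\item[(a)] $H$ is 2-universal, and $\vecX$ is a block $K$-source with $K\ge T^{d+\eps}$.
\item[(b)] $d=2$, $H$ is $2s$-wise independent, and $\vecX$ has min-entropy $\log K$ per item with $K\ge T^{1+1/s+\eps}$.
\end{enumerate}
\end{theorem}

The process only ever tests whether all choices of an item fall in a set $B$ of loaded bins. We therefore measure the error of item $i$ by
\[
\lambda_i=\max_{\emptyset\ne B\subseteq[T]}\frac{Hp_i(B^d)-(|B|/T)^d}{|B|}\ \ge0 .
\]
Taking the maximum allows $B$ to depend on $H$.

\begin{lemma}\label{lem:layer}
If $\E\sum_i\lambda_i\le T^{-2\kappa}$ for a constant $\kappa>0$, then the conclusion of Theorem~\ref{thm:ba} holds.
\end{lemma}

\begin{proof}
Put $\eta=T^{-\kappa}$. The event $\mathcal E$ that $\sum_i\lambda_i\le\eta$ has probability at least $1-\eta$. The \emph{height} of an item is the load of its bin just after it is placed. Let $n_r$ be the final number of bins with load at least $r$. Then $n_{r+1}$ is at most the number of items of height greater than $r$.

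Item $i$ has height greater than $r$ exactly when all its choices already have load at least $r$. The set of such bins is determined by $(H,X_{<i})$ and has size at most $n_r$. So on $\mathcal E\cap\{n_r\le\beta T\}$, the conditional probabilities of these events sum to at most $T(\beta^d+\eta\beta)$. Define
\[
\beta_{10}=1/10,\qquad\beta_{r+1}=5\max\{\beta_r^d,\ \eta\beta_r,\ (\ln T)/T\}.
\]
Clearly $n_{10}\le\beta_{10}T$. By Lemma~\ref{lem:mart},
\[
\Pr[\mathcal E,\ n_r\le\beta_rT,\ n_{r+1}>\beta_{r+1}T]\le1/T .
\]
While the first term attains the maximum, $5\beta_{r+1}\le(5\beta_r)^d$. This lasts for at most $\log\log T/\log d+1$ steps, after which $\beta_r=T^{-\Omega(1)}$. Each later step multiplies $\beta_r$ by $T^{-\Omega(1)}$ or brings it to $5(\ln T)/T$. Thus $\beta_r=5(\ln T)/T$ for some $r\le\log\log T/\log d+O(1)$. At that level $T(\beta_r^d+\eta\beta_r)=T^{-\Omega(1)}$. By the last part of Lemma~\ref{lem:mart} and a union bound over the levels, some item has height greater than $r$ with probability $T^{-\Omega(1)}$.
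\end{proof}

For part (b) we use a spectral estimate, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:spec}
Let $M\ge2$, let $H:[N]\to[M]^2$ be $2s$-wise independent, and let $\nu\ge0$ be fixed. View $Q=H\nu-\E H\nu$ as an $M\times M$ matrix. For a constant $C_s$ depending only on $s$,
\[
\E\|Q\|_\op^{2s}\le M\Big(C_s\log M\cdot\big(\|\nu\|/\sqrt M+\|\nu\|_\infty\big)\Big)^{2s}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ba}]
In case (a), Cauchy--Schwarz bounds the numerator of $\lambda_i$ by $|B|^{d/2}\|Hp_i-U\|$. So $\lambda_i\le T^{d/2-1}\|Hp_i-U\|$, and Lemma~\ref{lem:lhl}(a) gives $\E\sum_i\lambda_i\le T^{d/2}/\sqrt K\le T^{-\eps/2}$.

In case (b), $\lambda_i\le\|Hp_i-U\|_\op$. Lemma~\ref{lem:spec} gives
\[
\E\sum_i\lambda_i=O\big(T\cdot T^{1/(2s)}\log T/\sqrt{KT}\big)=O(T^{-\eps/2}\log T).
\]
Lemma~\ref{lem:layer} applies in both cases.
\end{proof}

\subsection{Local Statistics for Independent Items}

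If the items are independent, an arbitrarily slowly growing $D$ controls the typical behavior of multiple-choice schemes, for any fixed number of choices. Consider $d$ tables of $M$ cells each. Item $i$ has the set of cells $e_i=\{(c,H_c(X_i)):c\in[d]\}$, and two items are adjacent if they share a cell. The \emph{$r$-neighborhood} of an item consists of the items within distance $r$ and their cells. Its \emph{type} is its isomorphism class, where isomorphisms preserve the root, the table of each cell, and the order of arrival.

The limit will be the following \emph{Poisson tree}. The root item has one cell in each table. Every cell receives a Poisson number of further items, with mean $\alpha$. Each of these brings new cells in the other $d-1$ tables, and the construction repeats. All items have independent uniform arrival times in $[0,1]$.

\begin{theorem}\label{thm:local}
Fix $d$, $r$ and $\alpha>0$. Suppose that every $H_c$ and every pair $(H_c,H_{c'})$ with $c\ne c'$ is 2-universal. Let $\vecX$ be a $D$-diffuse source of independent items, with $D\to\infty$. Then the type of the $r$-neighborhood of a uniformly chosen item converges in statistical distance to that of the root of the Poisson tree. The same is true for ideal hashing.
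\end{theorem}

The hypothesis holds, for instance, when the $H_c$ are independent and 2-universal.

\begin{proof}
Fix a type $\tau$ that can occur in the Poisson tree. Suppose it has $t$ items and $n$ \emph{inner} cells, meaning cells of items at distance less than $r$. Its probability in the tree is $P(\tau)=\alpha^{t-1}e^{-\alpha n}/t!$, since the arrival times have density $\alpha^{t-1}e^{-\alpha n}$ on a simplex of volume $1/t!$. These probabilities sum to one. So it suffices to show that each $\tau$ occurs with probability at least $P(\tau)-o(1)$.

\emph{Most cells are good.} Given $H$, the sets $e_i$ are independent. Let $q_i(e)$ be the probability that $e_i=e$, and let $q_i(v)$ be the probability that $v\in e_i$. Put $w(v)=\sum_iq_i(v)$ and $w(u,v)=\sum_i\Pr[u,v\in e_i\mid H]$. Let $\eta=\min(D,T)^{-1/4}$. Call $v$ \emph{good} if
\[
\Big|\sum_{i\le j}q_i(v)-\frac jM\Big|\le\eta\quad\text{for all }j\le T,\qquad\text{and}\qquad w(u,v)\le\eta\quad\text{for all }u\ne v .
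\]
For a good cell, $w(v)=\alpha\pm\eta$ and every $q_i(v)$ is $O(\eta)$.

By monotonicity, the first condition follows if it holds with error $\eta/2$ on a suitable grid of $O(1/\eta)$ values of $j$. Apply Lemma~\ref{lem:lhl}(a) to the vectors $\sum_{i\le j}p_i$, whose norms are at most $\|\mu\|$. In expectation, $O(\eta^{-3}T/D)$ cells violate the first condition. The same lemma, applied to the pairs $(H_c,H_{c'})$, gives $\E\sum_{u\ne v}w(u,v)^2\le d^2(T/D+\alpha^2)$. So $O(\eta^{-2}(T/D+1))$ cells violate the second. Both counts are $o(T)$. Since $\E\sum_vw(v)^2=O(T)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:bad}
\E\sum_{v\text{ not good}}w(v)=o(T).
\end{equation}

\emph{A random embedding.} Given $H$, assign a pair $(i,e)$ to each item of $\tau$, working outward from the root. The root gets $(i,e)$ with probability $q_i(e)/T$. An item attached at a cell already mapped to $v$ gets $(i,e)$, where $v\in e$, with probability $q_i(e)/w(v)$. By induction, every pair has the same distribution as the root's, and every cell has distribution $w(\cdot)/T$ on its table. By~\eqref{eq:bad}, all cells used are good with probability $1-o(1)$ over $H$ and the embedding.

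Suppose an item is attached at a good cell $v$, and condition on all earlier choices. With probability $1-O(\eta)$, its index is new and so are its cells other than $v$. Moreover, the distribution function of $i/T$ is within $O(\eta)$ of the uniform one. We can therefore couple the successive values $i/T$, to within $O(\eta)$, with independent uniform variables. Call the embedding \emph{proper} if it is injective, uses only good cells, and preserves the order of $\tau$. We have shown that it is proper with probability $1/t!-o(1)$.

\emph{From embeddings to neighborhoods.} Fix $H$ and a proper embedding. Consider the event that $e_i=e$ for each of its pairs $(i,e)$, and that no other item touches an inner cell. Each other item touches an inner cell with probability $O(\eta)$, and these probabilities sum to at most $n(\alpha+\eta)$. The event thus has probability at least $(e^{-\alpha n}-o(1))\prod q_i(e)$. When it occurs, the neighborhood of the root index has type $\tau$. The events for different embeddings with the same root index are disjoint, because the order of arrival determines the isomorphism with $\tau$.

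Finally, $T^{-1}\prod q_i(e)$ is at least $(\alpha-\eta)^{t-1}$ times the probability of choosing that embedding. Summing over proper embeddings and averaging over $H$ gives $P(\tau)-o(1)$. For ideal hashing, the same proof applies with every $q_i$ uniform.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:local}, the following are within $o(T)$ of their ideal values:
\begin{enumerate}
\item[(a)] the expected number of cells with any given load under balanced allocations;
\item[(b)] the expected maximum number of items that can be assigned to distinct cells among their choices.
\end{enumerate}
In particular, $d$-ary cuckoo hashing stores all but $o(T)$ items, in expectation, at every load below the ideal threshold.
\end{corollary}

\begin{proof}
For (a), the number of cells with load at least $j$ equals the number of items of height $j$. The height of an item is determined by the items reachable along paths of decreasing arrival time. In the Poisson tree, such a path reaches distance $r$ with probability at most $(d\alpha)^r/r!$. Apply the theorem and let $r\to\infty$.

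For (b), discard every item that has a cell chosen by more than $b$ items. By the case $r=1$, the limiting fraction discarded tends to zero as $b\to\infty$. The remaining item--cell graph has bounded degrees. For every $\eps>0$, the matching number of such a graph is within $\eps T$ of a sum, over the items, of a fixed bounded function of their neighborhoods of constant radius~\cite{NO08,EL10}. Apply the theorem, and then let $\eps\to0$ and $b\to\infty$.
\end{proof}

\subsection{Cuckoo Hashing Using Constant Independence}

With more smoothing, every item can be stored. We use two tables of $M$ cells each.

\begin{theorem}\label{thm:cuckoo}
Fix $\gamma,\eps>0$ and suppose that $\gamma\le\alpha\le1-\gamma$. Let the items be independent and distinct, each with min-entropy at least $\eps\log T$. If $H:[N]\to[M]^2$ is $12\lceil1/\eps\rceil$-wise independent, then all items can be placed with probability $1-O(1/T)$.
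\end{theorem}

Regard each key as an edge between its two cells. An obstruction to placement consists of at most three paths. We count the short paths by independence and the long ones by expansion.

\begin{proof}
The items have disjoint supports, so $\|\mu\|_\infty\le T^{-\eps}$ and $\|\mu\|^2/M\le T^{-\eps}$. Any given distinct keys $x_1,\dots,x_t$ are all present with probability at most $\prod_j\mu(x_j)$.

Let $A$ be the symmetric adjacency matrix of the bipartite graph with edge weights $H\mu$. Put $A_0=\E A$, $Q=A-A_0$ and $\sigma=1-\gamma/2$. Let $\mathcal G$ be the event that $\|Q\|_\op\le T^{-\eps/4}$ and all row sums of $A$ are at most $\sigma$. Take $s=6\lceil1/\eps\rceil$. By Lemma~\ref{lem:spec} and Markov's inequality, the first condition fails with probability $T^{-2}(\log T)^{O(1)}$. A row sum has mean $\alpha$, and its $2s$-th central moment is the same as under full independence. By Bernstein's inequality this moment is $O(T^{-\eps s})=O(T^{-6})$. Hence $\Pr[\mathcal G]\ge1-O(1/T)$.

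Put $\ell_0=4\lceil1/\eps\rceil$ and assume $\mathcal G$. We have
\[
A^{\ell_0}=Q^{\ell_0}+\sum_{j=0}^{\ell_0-1}Q^jA_0A^{\ell_0-1-j}.
\]
The entries of $Q^{\ell_0}$ are at most $1/T$ in absolute value, and those of $A_0$ are at most $1/M$. The absolute row sums of $Q$ are at most $2$, and the column sums of $A$ are at most $\sigma$. So the entries of $A^{\ell_0}$ are $O(1/M)$, and therefore
\begin{equation}\label{eq:mix}
A^\ell(u,v)=O(\sigma^\ell/M)\qquad\text{for all }u,v\text{ and all }\ell\ge\ell_0 .
\end{equation}

By Hall's theorem, placement fails only if some subgraph has more edges than vertices. A minimal such subgraph has $k\in\{1,2\}$ branch vertices joined by $k+1$ edge-disjoint paths, some of which may be closed. Fix the branch vertices, the endpoints of the paths, and their lengths $\ell_1,\dots,\ell_{k+1}$. Given $H$, the probability of such a subgraph is at most the sum of $\prod\mu(x)$ over tuples of distinct keys that form these paths.

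On $\mathcal G$, sum over the keys of each path of length at least $\ell_0$, using~\eqref{eq:mix}. Then drop the condition $\mathcal G$ and take the expectation of the remaining sum. Each of its terms involves fewer than $3\ell_0$ distinct keys, so their hash values are independent. A path of length $\ell$ therefore contributes a factor of at most $T^\ell M^{\ell-1}M^{-2\ell}=\alpha^\ell/M$. The resulting bound is $O(M^{-k-1}\sigma^{\ell_1+\dots+\ell_{k+1}})$. Summing over the lengths and the $O(M^k)$ other choices gives $O(1/M)$.
\end{proof}

\section{Negative Results: Where Do the Guarantees End?}\label{sec:neg}

Draw $T+1$ keys without replacement from $[N]$, and use the last one as the query. If $N\ge K+T$, this source has min-entropy at least $\log K$ per item. A $D$-smoothed source similarly fits in a universe of size $O(DT)$. With one exception, our lower bounds give a family that performs badly on \emph{every} key set in a small universe, so they apply to both kinds of source.

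\subsection{Lower Bounds for Linear Probing}

\begin{theorem}\label{thm:lplb}
Suppose that $\gamma\le\alpha\le1-\gamma$, and let $N$ be a multiple of $M$.
\begin{enumerate}
\item[(a)] Some pairwise independent $H$ has $\E\Avg=\Omega(T\log T/N)$ on every set of $T$ keys in $[N]$.
\item[(b)] Some 2-universal $H$ has $\E\Avg=\Omega(T^2/N)$ on every such set.
\end{enumerate}
For keys drawn without replacement, the same bounds hold for $\E\Next$.
\end{theorem}

Thus the expected cost is unbounded when $K=o(T\log T)$ in case (a), and when $K=o(T^2)$ in case (b). Part (a) follows the arguments of~\cite{PPR09,PT16}, keeping track of the density of the keys.

\begin{proof}
(a) Let $H(x)=\lfloor M\cdot((\theta x+b)\bmod1)\rfloor$, with $\theta$ and $b$ independent and uniform in $[0,1)$. This function is pairwise independent. Suppose that
\begin{equation}\label{eq:rat}
|\theta-r/s|\le T/(4sMN)
\end{equation}
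for coprime integers $1\le r<s\le T/8$. Then the points $\theta x+b$ lie in $s$ arcs of length at most $T/(4sM)$. So all keys hash into $s$ intervals with at most $T/4+2s\le T/2$ cells in total. The items displaced by at most $T/(4s)$ occupy at most $3T/4$ cells. At least $T/4$ items are displaced further, and hence $\Avg\ge T/(16s)$.

The events~\eqref{eq:rat} are disjoint, because distinct fractions with denominators $s,s'$ differ by at least $1/(ss')$. With $\varphi$ denoting Euler's function,
\[
\E\Avg\ge\sum_{2\le s\le T/8}\varphi(s)\cdot\frac{T}{2sMN}\cdot\frac T{16s}=\Omega\Big(\frac{T\log T}N\Big).
\]

(b) With probability $T/(4N)$, let $H$ be a random function into the first $\lceil T/2\rceil$ cells. In that case $\Avg=\Omega(T)$. Otherwise let $H$ be a random function with exactly $N/M$ keys per cell. Two keys collide with probability at most
\[
\frac T{4N}\cdot\frac2T+\frac{N/M-1}{N-1}\le\frac1M .
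\]

For the last statement, the keys are exchangeable, and adding keys never shortens a search. So the expected cost of the $i$-th insertion is nondecreasing in $i$.
\end{proof}

\subsection{Lower Bound for Bloom Filters}

\begin{theorem}\label{thm:bloomlb}
Fix $\alpha$, $d$ and an integer $B>\alpha$. For large $M$, there are $N>BM$ and a pairwise independent family on $[N]$ with the following property. For every set of $T$ keys and every query outside it, a Bloom filter using $d$ independent functions from the family has false positive probability
\[
\big(1-(1-\alpha/B)^B\big)^d+o(1).
\]
\end{theorem}

This exceeds $(1-e^{-\alpha})^d$ by a constant. Since $B$ is arbitrary, $K=O(T)$ does not suffice.

\begin{proof}
Let $N$ be the least multiple of $B+1$ that exceeds $BM$. Partition $[N]$ at random into groups of size $B+1$, and send the groups to distinct random cells. Two keys collide with probability $B/(N-1)$, which is at most $1/M$ and within $O(M^{-2})$ of it. Use a uniformly random constant function instead with probability $O(M^{-2})$, so as to make the collision probability exactly $1/M$. By symmetry among the cells, the family is then pairwise independent.

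Outside the exceptional event, the query shares its cell with $B$ random keys. None of them is stored with probability $(1-\alpha/B)^B+o(1)$.
\end{proof}

With probability $1-o(1)$, this family puts at most $B+1$ distinct keys in each cell. So $D\to\infty$ is also necessary in Theorems~\ref{thm:loads} and~\ref{thm:local}.

\subsection{Lower Bounds for Balanced Allocations}

\begin{theorem}\label{thm:balb}
Fix $d\ge2$ and $0<\eps<1$, and let $T$ be a large power of two.
\begin{enumerate}
\item[(a)] There are a 2-universal $H:[N]\to[T]^d$ and a source of distinct items, with min-entropy $(d-\eps)\log T$ per item, for which the maximum load is $T^{\Omega(1)}$.
\item[(b)] There are a pairwise independent $H:[N]\to[T]^2$ and a source of distinct items, with min-entropy $(2-\eps)\log T$ per item, for which the maximum load is $\Omega(\sqrt{\log T/\log\log T})$ with probability $1-o(1)$.
\end{enumerate}
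\end{theorem}

Part (a) only exploits the fact that a 2-universal function need not use its whole range. Part (b) shows that the threshold for two choices remains when this is ruled out. It uses an exponentially large universe, in which keys record the past. The hash function pairs the fullest bins with randomly chosen bins, which then lose the benefit of a second choice.

\begin{proof}
(a) Let $N=\lceil T^{d-\eps}\rceil+T$, draw the items without replacement, and put $b=\lceil N^{1/d}\rceil$. An injection from $[N]$ into $[b]^d$ is 2-universal, and it forces a load of at least $T/b$.

(b) \emph{The source.} Let $D$ be the largest power of two that is at most $T^{1-\eps/2}$, and put $K=DT$. Let $R=\lfloor c\sqrt{\log T/\log\log T}\rfloor$ for a small constant $c=c(\eps)>0$. The items arrive in $R$ phases of $n=\lfloor T/R\rfloor$ items, followed by a phase containing any that remain. A key is a pair $(w,j)$, where $w$ lists the items of the earlier phases and $j\in[K]$. Within a phase, the indices $j$ are drawn without replacement. The min-entropy per item is at least $\log(K-T)\ge(2-\eps)\log T$.

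\emph{The hash function.} We define $H$ on the keys $(w,\cdot)$ by induction on the length of $w$, with fresh randomness for each $w$. The values already defined determine the loads after inserting $w$. We use one of the following rules.
\begin{itemize}
\item With probability $1-2y-z$, use the \emph{main rule}. Sort the bins by decreasing load, breaking ties at random, and cut the list into sets $B_1,\dots,B_{T/D}$ of size $D$. Independently, choose a random ordered partition $C_1,\dots,C_{T/D}$ of the bins into sets of size $D$. Map the $K$ keys to $\bigcup_kC_k\times B_k$ by a random bijection.
\item With probability $y$, all $K$ keys share a uniform first coordinate and have independent uniform second coordinates. With probability $y$, the roles of the coordinates are exchanged.
\item With probability $z$, all $K$ keys share one uniform pair.
\end{itemize}
Two of these keys agree in both coordinates with probability $2y/T+z$. We set $z=T^{-2}-2y/T$, which makes this $T^{-2}$. They agree in a specified coordinate with probability
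\[
(1-2y-z)\frac{D-1}{K-1}+y+\frac yT+z .
\]
Since $2\le D\le T/2$, this is at most $1/T$ when $y=0$, and at least $1/T$ when $y=1/(2T)$. Choose $y$ between these values so that it equals $1/T$. Then $z\ge0$ and $2y+z\le1/T$.

\emph{Pairwise independence.} Under every rule, $H(w,j)$ is uniform given the randomness used for all other histories. If $w\ne w'$, we may assume that $w'$ is not a prefix of $w$. Then $H(w,j)$ does not depend on the randomness for $w'$, so it is independent of $H(w',j')$.

Now take two keys with the same $w$. Their joint distribution is unchanged if the bins are permuted in the first coordinate only, because each rule has this symmetry. It is also unchanged if the same permutation is applied in both coordinates, because the whole construction treats the bins symmetrically. It is therefore invariant under separate permutations of the two coordinates. Such a distribution is determined by the three agreement probabilities, and we gave these their independent values.

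\emph{The load.} With probability at least $1-R/T$, the main rule is used in all $R$ phases of the actual input. In such a phase, each bin is the first choice of $D$ of the $K$ keys. The probability that at least $R$ of these are drawn is at least
\[
\binom nR\Big(\frac{D-R}K\Big)^R\Big(1-\frac D{K-n}\Big)^n\ge\frac12(2R)^{-2R}=:\pi .
\]
These events are negatively correlated for different bins, since counts in sampling without replacement are negatively associated~\cite{JP83}. Put $m_r=T(\pi/4)^r$. If $c$ is small enough, then $m_R\ge D$.

We claim that, with probability $1-o(1)$, at least $m_r$ bins have load at least $r$ after $r$ phases, for every $r\le R$. This is true for $r=0$. Suppose it holds for some $r<R$. In the next phase, the first $\lfloor m_r/D\rfloor$ sets $B_k$ consist of bins with load at least $r$. The corresponding sets $C_k$ contain at least $m_r/2$ bins. While one of these bins has load at most $r$, it receives every item of the phase that names it as first choice. So if it is named $R$ times, it ends with load at least $r+1$. By Chebyshev's inequality, this happens to at least $\pi m_r/4=m_{r+1}$ bins, except with probability $O(1/m_{r+1})=O(1/D)$. A union bound over the phases proves the claim, so the maximum load is at least $R$.
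\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:spec}}\label{app}

We have $\|Q\|_\op^{2s}\le\operatorname{tr}\big((QQ^{\top})^s\big)\le M\|Q\|_\op^{2s}$. Each term in the expansion of the trace involves at most $2s$ keys, so its expectation is the same as for a truly random function. It therefore suffices to prove the bound, without the factor $M$, when $H$ is truly random.

In that case $Q=\sum_xZ_x$ is a sum of independent matrices of mean zero. Here $Z_x=\nu(x)(P_x-\E P_x)$, where $P_x$ has a single one in position $H(x)$. We have $\|Z_x\|_\op\le2\|\nu\|_\infty$. Both $\E Z_xZ_x^\top$ and $\E Z_x^\top Z_x$ are at most $\nu(x)^2I/M$ in the semidefinite order. The rectangular matrix Bernstein inequality~\cite[Theorem~1.6]{Tro12} gives
\[
\Pr[\|Q\|_\op\ge t]\le2M\exp\left(-\frac{t^2/2}{\|\nu\|^2/M+2\|\nu\|_\infty t/3}\right).
\]
Put $b=\|\nu\|/\sqrt M+\|\nu\|_\infty$. For $u\ge1$, it follows that $\Pr[\|Q\|_\op\ge ub]\le2Me^{-u/4}$. Integrating this tail gives $\E\|Q\|_\op^{2s}\le(C_sb\log M)^{2s}$. \qed

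\end{document}
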